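\documentclass{article}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\newtheorem*{mainTheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{declaration}[theorem]{Declaration}

\newlist{parts}{enumerate}{1}
\setlist[parts]{label=(\alph*),itemsep=1pt}
\newlist{steps}{enumerate}{1}
\setlist[steps]{label=\arabic*.,ref=\arabic*,leftmargin=*,itemsep=3pt}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ps}{\mathscr{P}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\HPC}{\mathsf{HPC}}
\newcommand{\NMLW}{\mathsf{NMLW}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\OD}{\mathrm{OD}}
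\newcommand{\Mod}{\mathsf{M}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\De}{\mathbf{\Delta}}
\newcommand{\rest}{\mathord{\restriction}}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\Ult}{Ult}

\title{A Short Proof That Models of Determinacy\\ Can Be Built from Below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kasum and Sargsyan showed that closing repeatedly under countable sequences and club filters produces the sets of reals of every model of $\AD^++\AD_\R$ without a hod mouse with a measurable limit of Woodin cardinals.
We give a shorter proof.
Their argument recovers an iteration strategy from the oracles.
Ours recovers only countably many sets of ordinals, and these already contradict uniformization unless a new set of reals has appeared.
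\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Statement of the Result}

We begin with the construction of Kasum and Sargsyan \cite{KS}.
The ambient theory is $\ZFC$.
We write $[S]^\omega$ for the set of at most countable subsets of $S$ and $\mu_S$ for the club filter on it.

A set $\Gamma\subseteq\ps(\R)$ is a \emph{closed pointclass} iff $\ps(\R)\cap L(\R,\Gamma)=\Gamma$.
It is a \emph{determinacy pointclass} iff moreover $L(\Gamma)\models\AD^+$.
For an ordinal $\kappa$, put
$$N(\Gamma,\kappa):=L(\Gamma^\omega,\kappa^\omega)[\mu_\Gamma,\mu_\kappa].$$
If one of these models has a set of reals outside $\Gamma$, let $\kappa_\Gamma$ be the least such $\kappa$ and let
$$\mathscr{O}(\Gamma):=\ps(\R)\cap N(\Gamma,\kappa_\Gamma).$$
The pointclasses $\De_\alpha$ are given by the recursion
$$\De_0:=\ps(\R)\cap L(\R),\qquad \De_{\alpha+1}:=\mathscr{O}(\De_\alpha),\qquad \De_\lambda:=\ps(\R)\cap L\Big(\bigcup_{\alpha<\lambda}\De_\alpha\Big),$$
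where $\lambda$ is a limit.
The recursion stops at the first stage which is undefined or is not a determinacy pointclass, and that stage is discarded.

Let $\NMLW$ say that there is no least branch hod pair with a measurable limit of Woodin cardinals.

\begin{mainTheorem}[Kasum--Sargsyan]
Let $\Mod$ be an inner model of $\AD^++\AD_\R+\NMLW$ which contains all reals.
Then $\ps(\R)\cap\Mod$ is one of the pointclasses $\De_\alpha$.
\end{mainTheorem}

\subsection{Outline of the Proof}

Let $\Gamma$ be a closed pointclass properly contained in $\ps(\R)\cap\Mod$, let $\theta:=\Theta^{L(\Gamma)}$, and let $H:=\HOD^{L(\Gamma)}$.
We have to find $\kappa<\Theta^\Mod$ such that $N:=N(\Gamma,\kappa)$ has a set of reals outside $\Gamma$.
Known arguments reduce this to the case that $\cof(\theta)>\omega$ and $L(\Gamma)\models\AD_\R$.
Call $A\subseteq\theta$ \emph{amenable} iff $A\cap\gamma\in H$ for all $\gamma<\theta$.
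The result follows from three statements.

\begin{parts}
\item If $\kappa>\theta$ is measurable in $\Mod$, then $N$ contains every $\omega$-sequence of amenable sets (Section \ref{sec:club}).

\item If $\ps(\R)\cap N=\Gamma$, then for every set of ordinals $S\in N$, some non-limit member of the Solovay sequence of $L(\Gamma)$ is regular in $L[S]$ (Section \ref{sec:solovay}).

\item There is an $\omega$-sequence of amenable sets from which one can construct singularizations of all these non-limit members (Section \ref{sec:generator}).
\end{parts}

Statements (a) and (b) involve no mice.
For (c), we compare the least mouse pair outside $\Gamma$ with a pair whose direct limit is an initial segment of $H$.
One computation of a hull shows both that the comparison does not drop and that the singularizations exist.

\subsection{History}

The proof in \cite{KS} first determines the shape of the least pair $(K,\Psi)$ outside $\Gamma$.
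It then characterizes the universe of $K$ as a lower part model, represents the direct limit of $(K,\Psi)$ as an ultraproduct in $N$, and defines a fragment of $\Psi$ in $N$ by realizations into that limit.
We need none of these four steps.
Of the first we retain one comparison, and the other three are replaced by (a), (b), and the last lines of the proof of (c).

From \cite{KS} we keep the division into cases, the choice of $(K,\Psi)$, and the use of the functions $X\mapsto\otp(X\cap\alpha)$.
Lemma \ref{lem:full} and the argument against dropping in Proposition \ref{prop:hull} are adapted from \cite[Section 4]{KS}, which follows Steel's proof of \cite[Lemma 4.4]{StSuslin}.
The first two cases correspond to earlier constructions of Woodin and Steel, see \cite[Section 3]{StLong}.
Proposition \ref{prop:adr} is the Martin--Woodin argument \cite{MW}, used for the same purpose in \cite{IT} and \cite{KS}.

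The ingredients of (b), namely the relation ``$y$ is not ordinal definable from $x$'' and the regularity of $\Theta$ in $\HOD$, are classical, see \cite{Sol,KW}.
Statement (a) is close in spirit to the study of countably approximated sets in the theory of envelopes, see \cite{Wil}.
Pointclasses of sets ordinal definable from a cofinal $\omega$-sequence are used for a different purpose in \cite{KMS}.

\subsection{Some Technical Remarks}\label{sec:remarks}

In $\NMLW$, measurability is measurability by the extender sequence, last extender included.
So $\NMLW$ says that no extender $E$ on the sequence of a least branch hod pair $(P,\Upsilon)$ has a critical point which is a limit of Woodin cardinals of $P|\lh(E)$.
This is how the hypothesis is used in \cite{KS}, for instance when a limit of Woodin cardinals is inferred to be a clean cutpoint in Section 6 there.
The appendix shows that our argument also works if one counts only measures which are elements of $P$.

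Under $\AD^+$, we write $w(A)$ for the Wadge rank of $A$, $\Delta_\xi$ for $\{A\subseteq\R:w(A)<\xi\}$, and $(\theta_\alpha:\alpha\leq\Omega)$ for the Solovay sequence.
Its \emph{non-limit members} are $\theta_0$ and the $\theta_{\alpha+1}$.
If $V=L(\ps(\R))$, the least member above $w(A)$ is the supremum of the Wadge ranks of the $\OD_A$ sets.
We use the following standard consequences of $\AD^+$, for which see \cite{Lar,KW}.

\begin{enumerate}[label=(D\arabic*),itemsep=1pt]
\item\label{D:down} Every inner model containing all reals satisfies $\AD^+$.

\item\label{D:coding} If $\lambda<\Theta$, then $\R$ surjects onto $\ps(\lambda)$.
The measurable cardinals are cofinal in $\Theta$.
Every Suslin set is the projection of a tree on $\omega\times\lambda$ for some $\lambda<\Theta$, and such a tree belongs to $L(\ps(\R))$.

\item\label{D:adr} If the complement of every Suslin set is Suslin, then $\AD_\R$ holds.
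Under $\AD_\R$, every relation on $\R$ can be uniformized and $\Omega$ is a limit ordinal.

\item\label{D:solovay} Assume $V=L(\ps(\R))$.
If $\alpha$ is a limit, then $\Delta_{\theta_\alpha}$ is a closed pointclass and $L(\Delta_{\theta_\alpha})\models\AD_\R$.
Otherwise $\theta_\alpha$ is Woodin in $\HOD$.
\end{enumerate}

\section{HOD Mice and HOD Analysis}\label{sec:mice}

This section collects background.
We assume $\AD^+$ and use the fine structure of \cite{StBook}, which is summarized in \cite[Section 2]{StTr}.
A \emph{pair} is a countable least branch hod pair with scope $\mathrm{HC}$.
Normal trees are countable and $\lambda$-tight.
A branch \emph{drops} if it drops in model or in degree.
We say that a pair is in a pointclass if the code of its strategy is.

The degree of a premouse $P$ is $k(P)$, and $\rho_0(P)=o(P)$.
For $k=k(P)$, a \emph{$k$-function} of $P$ is one of the functions used to form $k$-ultrapowers of $P$.
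It is an element of $P$ if $k=0$, and is given by an $r\Sigma_k$ Skolem term with parameters otherwise.
The premouse $P$ is \emph{strongly stable} iff $\eta_k^P$, the $r\Sigma_k$-cofinality of $\rho_k(P)$, is not measurable by the $P$-sequence.
This holds when $k=0$ and passes to non-dropping iterates.

\begin{theorem}[Steel; Siskind--Steel]\label{thm:comparison}\leavevmode
\begin{parts}
\item For any two strongly stable pairs there are normal trees on them such that the main branch of one tree does not drop and its last pair is an initial segment of the last pair of the other.
The mouse order $\leq^*$ prewellorders the strongly stable pairs.

\item (Dodd--Jensen.) No pair embeds nearly elementarily into a dropping iterate of itself or into a proper initial segment of an iterate of itself.

\item The non-dropping iterates of a strongly stable pair $(P,\Upsilon)$ are normal iterates and form a directed system.
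Its limit $\M_\infty(P,\Upsilon)$ belongs to $\HOD$.
\end{parts}
\end{theorem}

See \cite[9.3.4, 9.3.6, 9.3.7]{StBook}, \cite{SS}, and \cite[Proposition 2.1]{StSuslin}.
We write $\pi_{P,\infty}$ for the direct limit map.

The next theorem reduces other pairs to strongly stable ones.
The construction is from \cite[p.~111]{StBook} and \cite[p.~43]{StSuslin}.
The last assertion follows from \cite[Lemma 4.5]{MS}, since $\sigma$ is the identity or the ultrapower map by a measure of $\bar P$ on $\rho$.

\begin{theorem}[Steel]\label{thm:stable}
Let $(P,\Upsilon)$ be a type 1 pair of degree $k$ which is not strongly stable, and let $\rho:=\rho_k(P)$.
Let $\sigma:\bar P\to P$ be the anticore map of its strong $k$-core, and equip $\bar P$ with the pullback strategy.
Let $(P^*,\Upsilon^*)$ be the $k$-ultrapower of $\bar P$ by the order zero measure on $\eta_k^P$, with the tail strategy.
Then $(P^*,\Upsilon^*)$ is a strongly stable pair.
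Moreover, $\sigma\rest\rho$ is the identity, and $P$ and $\bar P$ have the same boldface $r\Sigma_k$ subsets of $\rho$.
\end{theorem}

All models of a normal tree on a strongly stable pair, and all their initial segments, have type 1.
Apart from the cores $\bar P$ and the copying argument in Lemma \ref{lem:full}, we meet no other premice.

The principle $\HPC$ says that the codes of pairs are Wadge-cofinal in the Suslin co-Suslin sets.

\begin{theorem}[Sargsyan--Trang; Steel]\label{thm:hod}\leavevmode
\begin{parts}
\item $\NMLW$ implies $\HPC$.

\item Assume $V=L(\ps(\R))$, $\AD_\R$, and $\HPC$.
For each non-limit member $\delta$ of the Solovay sequence there is a pair $(M,\Sigma)$ of degree $0$ such that $\M_\infty(M,\Sigma)$ has universe $V_\delta^{\HOD}$.
\end{parts}
\end{theorem}

For (a), Mouse Capturing holds by \cite[Theorem 10.2.1]{SaTr}, and it implies $\HPC$ by \cite{StDer} and \cite[10.4.3]{StBook}.
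Part (b) is in \cite[Section 4, p.~38]{StSuslin}.
These are the external inputs of \cite[Section 2]{KS} as well.
In (b), $M$ has no largest cardinal and is therefore passive.

We will use three elementary facts about a normal tree with models $\M_\xi$ and extenders $E_\xi$.
An extender $E$ \emph{overlaps} $d$ iff $\crit(E)\leq d<\lh(E)$.
As in \cite{KS}, $d$ is a \emph{clean cutpoint} of $P$ iff no extender on the $P$-sequence, including the last one, overlaps $d$.

\begin{enumerate}[label=(T\arabic*),itemsep=2pt]
\item\label{T:gen} Let $j:C\to\M_\xi$ be the embedding along a segment of a branch without drops, and let $k:=k(C)$.
Then $j$ preserves $r\Sigma_{k+1}$ formulas and $\rho_k(\M_\xi)=\sup j[\rho_k(C)]$.
If $\xi=\beta+1$, every element of $\M_\xi$ is $j(f)(a)$ for some $k$-function $f$ of $C$ and some $a\in[\lambda(E_\beta)]^{<\omega}$.

\item\label{T:drop} If there is a drop at $\alpha+1$, the premouse $C$ to which $E_\alpha$ is applied is sound and $\rho_{k(C)+1}(C)\leq\crit(E_\alpha)$.

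\item\label{T:cut} Let $d$ be a clean cutpoint of $\M_\xi$ with $\lambda(E_\alpha)\leq d<\lh(E_\xi)$ for all $\alpha<\xi$.
By induction on $\beta\geq\xi$, the ordinal $d$ is a clean cutpoint of $\M_\beta$, $\crit(E_\beta)>d$, and $E_\beta$ is applied to a model of index at least $\xi$.
In particular, an extender applied to $\M_\xi$ never has a clean cutpoint of $\M_\xi$ as its critical point.
\end{enumerate}

\begin{definition}
Let $(M,\Sigma)\unlhd(P,\Upsilon)$ be pairs, where $k(M)=0$ and $M\models\ZFC$.
Put $d:=o(M)$ and $k:=k(P)$.
\begin{parts}
\item We write $(M,\Sigma)\unlhd^*(P,\Upsilon)$ iff $d$ is a clean cutpoint of $P$.

\item $P$ \emph{singularizes} $d$ iff $\Hull^P_{k+1}(\eta\cup\{r\})\cap d$ is cofinal in $d$ for some $\eta<d$ and $r\in P$.
Equivalently, a boldface $r\Sigma_{k+1}$ partial function maps a bounded subset of $d$ cofinally into $d$.

\item $d$ is \emph{regular over} $P$ iff $d\leq\rho_k(P)$ and no $k$-function of $P$ maps a bounded subset of $d$ cofinally into $d$.
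\end{parts}
\end{definition}

If no $R$ with $M\unlhd R\lhd P$ singularizes $d$, then $d$ is regular over $P$.
Indeed, each $k$-function of $P$ is $r\Sigma_{k(R)+1}$ over a proper initial segment $R$.
And if $\rho_k(P)<d$, then by $k$-soundness the segment of $P$ of the same height and degree $k-1$ singularizes $d$.

\begin{lemma}\label{lem:local}
Suppose that $(M,\Sigma)\unlhd^*(P,\Upsilon)$, that $P$ is strongly stable, and that $d:=o(M)$ is regular over $P$.
Let $\delta$ be the height of $\M_\infty(M,\Sigma)$.
Then $\M_\infty(M,\Sigma)\unlhd\M_\infty(P,\Upsilon)$, the map $\pi_{P,\infty}$ sends $d$ cofinally into $\delta$, and $\pi_{P,\infty}(d)=\delta$ if $d<o(P)$.
\end{lemma}

\begin{proof}
By regularity, every $k(P)$-function from some $\kappa<d$ into $M$ belongs to $M$, and the same is true in non-dropping iterates.
So a normal tree on $M$ can be run on $P$ with the same extenders.
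The two sets of branch embeddings agree on $M$, they are continuous at $d$, and the strategies and their tails agree by internal lift consistency.
Conversely, by \ref{T:cut}, every non-dropping normal tree on $P$ consists of such a tree followed by a tree whose critical points are above the image of $d$.
Hence cutting the iterates of $(P,\Upsilon)$ at the images of $d$ gives exactly the directed system of $(M,\Sigma)$.
The maps of that system are cofinal because $k(M)=0$.
\end{proof}

\section{Club Filter}\label{sec:club}

\begin{declaration}
In this section,
\begin{parts}
\item $V\models\ZFC$, and $\Mod\models\AD^++\AD_\R$ is an inner model containing all reals,
\item $\Gamma\subsetneq\ps(\R)\cap\Mod$ is a closed pointclass, $\theta:=\Theta^{L(\Gamma)}$, and $H:=\HOD^{L(\Gamma)}$.
\end{parts}
\end{declaration}

By Wadge's lemma, $\Gamma$ is a proper initial segment of the Wadge hierarchy of $\Mod$.
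So $\Gamma\in\Mod$, $\Gamma$ is a surjective image of $\R$ there, and $\theta<\Theta^\Mod$.
The first lemma is essentially due to Solovay \cite{Sol}.

\begin{lemma}\label{lem:inside}
Let $\kappa<\Theta^\Mod$.
Then $N(\Gamma,\kappa)$ is an inner model of $\Mod$, it satisfies $\DC$, and $\mu_\Gamma$ and $\mu_\kappa$ restrict to ultrafilters in it.
\end{lemma}

\begin{proof}
Let $\varphi\in\Mod$ map $\R$ onto a set $S$.
Every $\omega$-sequence from $S$ is coded by a real, so $S^\omega\subseteq\Mod$.
Given $A\subseteq[S]^\omega$ in $\Mod$, let two players alternately play reals $x_n$, with II winning iff $\{\varphi(x_n):n<\omega\}\in A$.
One of them has a winning strategy in $\Mod$.
If a countable $\sigma\subseteq\R$ is closed under this strategy, the opponent can enumerate $\sigma$.
So $\varphi[\sigma]\in A$ for club many $\sigma$ if II wins, and $\varphi[\sigma]\notin A$ for club many $\sigma$ if I wins.
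Thus $\mu_S$ measures $A$, and $A\in\mu_S$ iff II wins in $\Mod$.
In particular $\mu_S\cap\Mod\in\Mod$.

Taking $S=\Gamma$ and $S=\kappa$, we see that $N(\Gamma,\kappa)$ can be constructed inside $\Mod$ and that both filters measure its sets.
This model has a definable surjection from $\mathrm{Ord}\times\Gamma^\omega\times(\kappa+\omega)^\omega$ onto its universe.
It also contains every $\omega$-sequence from $\Gamma^\omega\times(\kappa+\omega)^\omega$.
So it inherits $\DC$ from $V$.
\end{proof}

\begin{proposition}\label{prop:adr}
If $\kappa<\Theta^\Mod$ and $\ps(\R)\cap N(\Gamma,\kappa)=\Gamma$, then $L(\Gamma)\models\AD_\R$.
\end{proposition}

\begin{proof}
\begin{steps}
\item Work in $N(\Gamma,\kappa)$.
Let $T$ be a tree on $\omega\times\lambda$, where $\omega\leq\lambda<\Theta$.
By \ref{D:coding} and \ref{D:adr}, it is enough to show that $\R\setminus p[T]$ is Suslin.

\item Let $W$ be the set of countably complete ultrafilters on the sets $\lambda^n$.
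By \ref{D:coding}, $\ps(\R)$ surjects onto $W$.
So $\mu_\Gamma$ induces a fine, countably complete ultrafilter $\mu$ on $[W]^\omega$.
By $\DC$, the ultrapowers of the ordinals by members of $W$ are wellfounded.
If $v\in W$ projects to $u\in W$, let $j_{uv}$ be the natural map between the two ultrapowers.
Fix $\zeta$ above the image of $\lambda^+$ in every such ultrapower.

\item For $\sigma\in[W]^\omega$, let $B_\sigma$ be the set of $x\in\R$ for which some $h:\sigma\to\zeta$ has the following property.
Whenever $u,v\in\sigma$ are on $\lambda^n$ and $\lambda^{n+1}$, $v$ projects to $u$, and $T_{x\rest(n+1)}\in v$, we have $h(v)<j_{uv}(h(u))$.
This is a closed condition on $(x,h)$, so $B_\sigma$ is Suslin.
If $x\notin p[T]$, the ordinals represented by the rank function of $T_x$ show that $x\in B_\sigma$.
So we may assume toward a contradiction that every $B_\sigma$ meets $p[T]$.

\item Consider the following game $G_\sigma$.
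In round $n$, II plays $u_n\in\sigma$ on $\lambda^n$ with $T_{x\rest n}\in u_n$.
Then I plays $\beta_n<\zeta$, $x(n)$, and $f(n)$, with $(x\rest(n+1),f\rest(n+1))\in T$.
For $n>0$ we require that $u_n$ project to $u_{n-1}$ and that $\beta_n<j_{u_{n-1}u_n}(\beta_{n-1})$.
A player who cannot move loses, and I wins all infinite plays.

Player I wins $G_\sigma$ by following some $(x,f)\in[T]$ and some witness $h$ to $x\in B_\sigma$.
Let $\tau_\sigma$ be the strategy which plays the least move preserving the existence of a winning strategy.

\item We define moves $u_n$ which are legal against $\tau_\sigma$ for $\mu$-almost all $\sigma$.
Let $u_0$ be the ultrafilter on $\lambda^0$.
Given $u_0,\dots,u_n$, the replies $x^\sigma\rest(n+1)$ of $\tau_\sigma$ are almost everywhere constant.
Let $u_{n+1}$ be the image of $\mu$ under $\sigma\mapsto f^\sigma\rest(n+1)$.
By fineness, $u_{n+1}$ is a legal move for almost all $\sigma$.

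\item Fix one $\sigma$ for which all these moves are legal, and let $g_n$ represent the reply $\beta_n$ modulo $u_n$.
For almost all $\sigma'$, we have $g_{n+1}(f^{\sigma'}\rest(n+1))<g_n(f^{\sigma'}\rest n)$ for every $n$.
This is an infinite descending sequence of ordinals.\qedhere
\end{steps}
\end{proof}

We come to statement (a) of the outline.
The point is that an amenable set agrees with a set from $H$ on each countable set.
The place of that trace among all such traces is then coded by one ordinal below $\kappa$.

\begin{proposition}\label{prop:amenable}
Suppose that $\cof(\theta)>\omega$ and that $\kappa\in(\theta,\Theta^\Mod)$ is measurable in $\Mod$.
Then every $\omega$-sequence of amenable subsets of $\theta$ belongs to $N:=N(\Gamma,\kappa)$.
\end{proposition}

\begin{proof}
\begin{steps}
\item For $X\in[\kappa]^\omega$, let $\mathcal{B}_X:=\{B\cap X:B\in\ps(\theta)\cap H\}$.
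Wellorder $\mathcal{B}_X$ by comparing least representatives $B$ in the canonical wellordering of $H$.
For $\alpha<\kappa$, let $B^X_\alpha$ be the element of $\mathcal{B}_X$ in position $\otp(X\cap\alpha)$, or $\emptyset$ if there is no such element.
Put
$$A_\alpha:=\{\xi<\theta:\xi\in B^X_\alpha\text{ for club many }X\}.$$
The sequence $(A_\alpha:\alpha<\kappa)$ belongs to $N$.
Since $\kappa^\omega\subseteq N$, it suffices to show that it lists every amenable set.

\item\label{st:diag} By Lemma \ref{lem:inside}, $\mu_\kappa$ measures each set $\{X:\xi\in B^X_\alpha\}$.
A diagonal intersection over $\xi$ shows that, for each $\alpha$, we have $B^X_\alpha=A_\alpha\cap X$ for club many $X$.

\item Let $A$ be amenable.
Each $X\cap\theta$ is bounded in $\theta$, so $A\cap X\in\mathcal{B}_X$.
Let $r(X)$ be its position.

\item Suppose that $r(X)\geq\otp(X)$ for club many $X$.
For such $X$, the sets $B^X_\alpha$ with $\alpha\in X$ are distinct.
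By Step \ref{st:diag}, the $A_\alpha$ are distinct.
So $\Mod$ has an injection of the measurable cardinal $\kappa$ into $\ps(\theta)$, which is impossible.

\item Hence for stationarily many $X$ there is $\alpha\in X$ with $r(X)=\otp(X\cap\alpha)$.
By Fodor's lemma in $V$, one $\alpha$ works for stationarily many $X$.
By Step \ref{st:diag}, $A\cap X=A_\alpha\cap X$ for stationarily many $X$, so $A=A_\alpha$.\qedhere
\end{steps}
\end{proof}

\section{Solovay Sequence}\label{sec:solovay}

Statement (b) of the outline is our test for the appearance of a new set of reals.

\begin{proposition}\label{prop:regular}
Suppose that
\begin{parts}
\item $N$ is an inner model containing all reals and $\Gamma=\ps(\R)\cap N$,
\item $L(\Gamma)\models\AD^++\AD_\R$,
\item $S\in N$ is a set of ordinals.
\end{parts}
Then some non-limit member of the Solovay sequence of $L(\Gamma)$ is regular in $L[S]$.
\end{proposition}

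\begin{proof}
\begin{steps}
\item Work in $N$.
The sets of reals which are ordinal definable from $S$ and a real form a Wadge initial segment $\Delta_\delta$, with $\delta$ a limit ordinal.
This pointclass contains every set of reals which is ordinal definable in $L(\Gamma)$ from one of its members.
So $\delta$ is on the Solovay sequence of $L(\Gamma)$.

\item The relation $\{(x,y)\in\R^2:y\notin\OD_{S,x}\}$ belongs to $\Delta_\delta$.
By $\AD$, its domain is $\R$.
No $F\in\Delta_\delta$ uniformizes it, since $F\in\OD_{S,x}$ implies $F(x)\in\OD_{S,x}$.
By \ref{D:adr} and \ref{D:solovay}, $\delta$ is a non-limit member.

\item Each set in $\Delta_\delta$ is a section of an $\OD_S$ subset of $\R^2$.
So for $\xi<\delta$ we may let $B_\xi$ be the least $\OD_S$ set of reals of Wadge rank greater than $\xi$.

Suppose that $g\in L[S]$ maps some $\eta<\delta$ cofinally into $\delta$.
The Wadge ranks of the continuous preimages of $B_\eta$ give an $\OD_S$ surjection $\varphi:\R\to\eta$.
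Then $\{(x,y):y\in B_{g(\varphi(x))}\}$ is $\OD_S$ and has Wadge rank at least $\delta$, a contradiction.\qedhere
\end{steps}
\end{proof}

\section{Iterating a Generator}\label{sec:generator}

\begin{declaration}\label{dec:generator}
In this section,
\begin{parts}
\item $V=L(\ps(\R))\models\AD^++\AD_\R+\NMLW$,
\item $\Gamma\subsetneq\ps(\R)$ is a closed pointclass with $L(\Gamma)\models\AD_\R$,
\item $\theta:=\Theta^{L(\Gamma)}$ and $H:=\HOD^{L(\Gamma)}$,
\item $\delta$ ranges over the non-limit members of the Solovay sequence of $L(\Gamma)$.
\end{parts}
\end{declaration}

The hypothesis $\NMLW$ passes to $L(\Gamma)$, so Theorem \ref{thm:hod} applies in both $V$ and $L(\Gamma)$.
A \emph{$\delta$-pair} is a pair in $\Gamma$ of degree $0$ whose direct limit has universe $V_\delta^H$.
There is a $\delta$-pair for each $\delta$, and its non-dropping iterates are again $\delta$-pairs.

In $V$ there is a pair of degree $0$ whose direct limit has height at least $\theta$, and such a pair is not in $\Gamma$.
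So we may fix a \emph{generator} for $\Gamma$, that is, a $\leq^*$-least strongly stable pair $(K,\Psi)$ outside $\Gamma$.
Let $K_\infty:=\M_\infty(K,\Psi)$.

\begin{definition}
A pair is \emph{small} iff it is an initial segment of the last pair of a normal tree on $(K,\Psi)$, where either the segment is proper or the main branch of the tree drops.
\end{definition}

Initial segments of small pairs are small.
The next lemma says that small pairs cannot damage a $\delta$-pair.

\begin{lemma}\label{lem:full}
Let $(M,\Sigma)$ be a $\delta$-pair of height $d$, let $(P,\Upsilon)$ be small, and suppose that $(M,\Sigma)\unlhd^*(P,\Upsilon)$.
Then
\begin{parts}
\item $P$ does not singularize $d$,
\item if $k(P)=0$ and $d<o(P)$, then $d$ is Woodin in $P$.
\end{parts}
\end{lemma}

\begin{proof}
\begin{steps}
\item For (a), let $P$ be a shortest counterexample and let $k:=k(P)$.
Then $d$ is regular over $P$.

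\item\label{st:stablecase} Suppose first that $P$ is strongly stable.
By Dodd--Jensen, $(P,\Upsilon)<^*(K,\Psi)$, so $(P,\Upsilon)$ is in $\Gamma$.
Hence $P_\infty:=\M_\infty(P,\Upsilon)\in H$.
By Lemma \ref{lem:local}, $\pi:=\pi_{P,\infty}$ maps $d$ cofinally into $\delta$.
If $\eta$ and $r$ witness that $P$ singularizes $d$, then
$$\Hull^{P_\infty}_{k+1}(\pi(\eta)\cup\{\pi(r)\})\cap\delta$$
is cofinal in $\delta$.
This set is in $H$ and has size less than $\delta$ there, contrary to \ref{D:solovay}.

\item Suppose now that $P$ is not strongly stable.
Let $\rho$, $\sigma$, $\bar P$, and $(P^*,\Upsilon^*)$ be as in Theorem \ref{thm:stable}, and let $j:\bar P\to P^*$ be the ultrapower map.
We have $d<\rho$, since otherwise $\eta_k^P=d$, and a clean cutpoint is not measurable by the sequence.
So $\sigma$ fixes $M$ and $d$, and $d$ is a regular cardinal and a clean cutpoint of $\bar P$.

It follows that $j$ is continuous at $d$, that $j(d)<\rho_k(P^*)$, and that $j(d)$ is a regular cardinal and a clean cutpoint of $P^*$.
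The segment $j(M)$ is either $M$ or the ultrapower of $M$ by the same measure.
With the strategy induced by $\Upsilon^*$, it is a $\delta$-pair.

\item The function singularizing $d$ is boldface $\Sigma_1$ over $(P\|\rho,A)$, where $A\subseteq\rho$ codes the $k$-th reduct of $P$.
The set $A$ is boldface $r\Sigma_k$ over $P$, hence over $\bar P$.
The map $j$ restricts to a $\Sigma_1$-elementary embedding of $(P\|\rho,A)$ into $(P^*\|\rho_k(P^*),A^*)$, where $A^*$ is boldface $r\Sigma_k$ over $P^*$.
So $P^*$ singularizes $j(d)$.

\item If $(K,\Psi)\leq^*(P^*,\Upsilon^*)$, then $(K,\Psi)$ embeds into an initial segment of an iterate of $\bar P$.
Copying by $\sigma$, we embed $(K,\Psi)$ nearly elementarily into an initial segment of an iterate of $(P,\Upsilon)$.
This contradicts Dodd--Jensen, as $(P,\Upsilon)$ is small.
So $(P^*,\Upsilon^*)$ is in $\Gamma$, and the argument of Step \ref{st:stablecase} applies to it and to $j(M)$.
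This proves (a).

\item For (b), $P$ is strongly stable, and $d$ is regular over $P$ by (a).
As in Step \ref{st:stablecase}, we get $V_\delta^H\subseteq P_\infty\in H$ and $\pi(d)=\delta$.
Since $\delta$ is Woodin in $H$, it is Woodin in $P_\infty$.
So $d$ is Woodin in $P$.\qedhere
\end{steps}
\end{proof}

Let $k_0:=k(K)$.
Let $(f_n:n<\omega)$ enumerate the $k_0$-functions of $K$, and let $F_n:=\pi_{K,\infty}(f_n)$ be the corresponding $k_0$-functions of $K_\infty$.

\begin{proposition}\label{prop:hull}
For each $\delta$, the following hold.
\begin{parts}
\item $K_\infty\|\delta$ has universe $V_\delta^H$, $\delta\leq\rho_{k_0}(K_\infty)$, and $\delta$ is a cardinal of $K_\infty$ or its height.
\item For some $\eta<\delta$, the set $\{F_n(a):n<\omega,\ a\in[\eta]^{<\omega}\}\cap\delta$ is cofinal in $\delta$.
\end{parts}
\end{proposition}

\begin{proof}
\begin{steps}
\item\label{st:compare} Compare $(K,\Psi)$ with a $\delta$-pair.
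Since $\Psi\notin\Gamma$, it is not the pullback of a tail of a strategy in $\Gamma$.
So we obtain a $\delta$-pair $(M,\Sigma)$ and a normal tree $\U$ on $(K,\Psi)$ with last pair $(Q,\Lambda)\unrhd(M,\Sigma)$.
Take $\U$ as short as possible, and put $d:=o(M)$ and $k:=k(Q)$.

All extenders of $\U$ have length less than $d$.
Indeed, at the first extender of length greater than $d$ we could have stopped, by coherence of the sequences and of the strategies.
Length $d$ is impossible because $M$ has no largest cardinal.

\item\label{st:clean} \emph{The ordinal $d$ is a clean cutpoint of $Q$.}
Otherwise let $E$ be the first extender of $Q$ which overlaps $d$, and let $\kappa:=\crit(E)$.
Lemma \ref{lem:full}(b) applies to the levels of $Q$ strictly between $d$ and $\lh(E)$, so $d$ is Woodin in $R:=Q\|\lh(E)$.
Recall that $i_E$ maps $R|\kappa^{+R}$ into $R$ and that $i_E(\kappa)$ is the largest cardinal of $R$.
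If $d=i_E(\kappa)$, then $\kappa$ is Woodin in $R$.
So in any case $R$ has a Woodin cardinal in $[\kappa,i_E(\kappa))$.
By reflection, $\kappa$ is a limit of Woodin cardinals of $R$, contrary to $\NMLW$.

\item By Lemma \ref{lem:full}(a), applied to the proper initial segments of $Q$, the ordinal $d$ is regular over $Q$.

\item\label{st:star} Let $i:C\to Q$ be the embedding along the main branch of $\U$ from its last drop, with $C:=K$ if there is no drop.
We claim that for some $\nu<d$,
\begin{equation}\tag{$*$}
\{i(f)(a):f\text{ is a $k$-function of }C,\ a\in[\nu]^{<\omega}\}\cap d\ \text{ is cofinal in }d.
\end{equation}
Let $\gamma$ be the last index of $\U$.
If $\gamma=0$, use constant functions.
Otherwise it suffices to find $\beta+1$ on the main branch, with no drop after it, such that $\ran(i_{\beta+1,\gamma})\cap d$ is cofinal in $d$.
For $i_{\beta+1,\gamma}$ fixes the ordinals below $\lambda(E_\beta)$, so \ref{T:gen} then gives $(*)$ with $\nu:=\lambda(E_\beta)<d$.

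\item\label{st:cont} If $\gamma$ is a successor, take $\beta+1=\gamma$.
If $\gamma$ is a limit and $d=\rho_k(Q)$, any $\beta+1$ past the last drop works by \ref{T:gen}.
If $\gamma$ is a limit and $d<\rho_k(Q)$, take $\beta+1$ so large that also $d\in\ran(i_{\beta+1,\gamma})$.
In each later model on the branch, the preimage of $d$ is a regular cardinal below $\rho_k$ and a clean cutpoint.
By \ref{T:cut} it is not the critical point of the next ultrapower, so that ultrapower is continuous at it.
Hence $i_{\beta+1,\gamma}$ is continuous at the preimage of $d$.
This proves $(*)$.

\item\label{st:nodrop} \emph{The main branch of $\U$ does not drop.}
Suppose that it does.
Then $(Q,\Lambda)$ is small, and $\crit(i)<d$.
By \ref{T:drop}, $C=\Hull^C_{k+1}(\crit(i)\cup\{r\})$ for some $r$.
Increasing $\nu$ so that $\crit(i)\leq\nu$, we find that the set in $(*)$ is contained in $\Hull^Q_{k+1}(\nu\cup\{i(r)\})$.
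So $Q$ singularizes $d$, contrary to Lemma \ref{lem:full}(a).

\item\label{st:end} Thus $C=K$, $k=k_0$, $\M_\infty(Q,\Lambda)=K_\infty$, and $\pi_{K,\infty}=\pi_{Q,\infty}\circ i$.
Lemma \ref{lem:local} applies to $(M,\Sigma)\unlhd^*(Q,\Lambda)$ and gives (a), because $d\leq\rho_k(Q)$ and $d$ is a cardinal of $Q$ or its height.
It also shows that $\pi_{Q,\infty}$ maps $d$ cofinally into $\delta$.
Applying this map to $(*)$ gives (b), with $\eta:=\pi_{Q,\infty}(\nu)$.\qedhere
\end{steps}
\end{proof}

\begin{corollary}\label{cor:singular}
There is a sequence $(A_n:n<\omega)$ of amenable subsets of $\theta$ such that, letting $S\subseteq\theta$ code this sequence, every $\delta$ is singular in $L[S]$.
\end{corollary}

\begin{proof}
Let $A_n$ code $\{(a,\xi)\in[\theta]^{<\omega}\times\theta:F_n(a)=\xi\}$ by G\"odel pairing.
Given $\gamma<\theta$, choose $\delta>\gamma$.
Since $\gamma<\delta\leq\rho_{k_0}(K_\infty)$, the set $A_n\cap\gamma$ belongs to $K_\infty$.
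By acceptability it belongs to $K_\infty\|\delta$, hence to $H$.
So $A_n$ is amenable.
For each $\delta$, the cofinal set in Proposition \ref{prop:hull}(b) belongs to $L[S]$ and has size less than $\delta$ there.
\end{proof}

\section{Synthesis}

\begin{declaration}
In this section, $V\models\ZFC$, and $\Mod\models\AD^++\AD_\R+\NMLW$ is an inner model containing all reals.
\end{declaration}

\begin{proposition}\label{prop:step}
Let $\Gamma\subsetneq\ps(\R)\cap\Mod$ be a closed pointclass.
Then $\mathscr{O}(\Gamma)$ is defined and is contained in $\Mod$.
\end{proposition}

\begin{proof}
\begin{steps}
\item Let $\theta:=\Theta^{L(\Gamma)}$.
By \ref{D:coding}, there is $\kappa\in(\theta,\Theta^\Mod)$ which is measurable in $\Mod$.
We show that $N:=N(\Gamma,\kappa)$ has a set of reals outside $\Gamma$.
Then $\kappa_\Gamma\leq\kappa$, and Lemma \ref{lem:inside} gives $\mathscr{O}(\Gamma)\subseteq\Mod$.
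Assume toward a contradiction that $\ps(\R)\cap N=\Gamma$.

\item We have $\cof(\theta)>\omega$, since otherwise $N$ contains the join of a Wadge-cofinal $\omega$-sequence from $\Gamma$.
We have $L(\Gamma)\models\AD_\R$ by Proposition \ref{prop:adr}.

\item The model $L(\ps(\R)\cap\Mod)$ and the pointclass $\Gamma$ satisfy Declaration \ref{dec:generator}.
Let $S$ be given by Corollary \ref{cor:singular} in that model.
By Proposition \ref{prop:amenable}, $S\in N$.
Every non-limit member of the Solovay sequence of $L(\Gamma)$ is singular in $L[S]$, which contradicts Proposition \ref{prop:regular}.\qedhere
\end{steps}
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Suppose that $\De_\xi$ is defined and properly contained in $\ps(\R)\cap\Mod$ for all $\xi<\alpha$.
We check that $\De_\alpha$ is defined and contained in $\Mod$.
By \ref{D:down}, it is enough that the recursion prescribe the sets of reals of some inner model of $\Mod$ containing $\R$.
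This is clear for $\alpha=0$, and for successors it follows from Proposition \ref{prop:step}.
If $\alpha$ is a limit, then $\bigcup_{\xi<\alpha}\De_\xi$ is an initial segment of the Wadge hierarchy of $\Mod$, so it belongs to $\Mod$.

The pointclasses $\De_\xi$ are strictly increasing, so they cannot all be proper subsets of $\ps(\R)\cap\Mod$.
Hence one of them equals it.
\end{proof}

\appendix

\section{Measures That Belong to the Mouse}

This appendix is not needed for the Main Theorem as it is understood in \cite{KS}.
Let $\NMLW^-$ be the weaker hypothesis that there is no pair $(P,\Upsilon)$ with $P\models$ ``there is a measurable limit of Woodin cardinals''.
We used $\NMLW$ in two places.
One was Theorem \ref{thm:hod}(a), whose source \cite{SaTr} reaches far beyond either hypothesis.
The other was Step \ref{st:clean} of Proposition \ref{prop:hull}, which we now replace.

\begin{proposition}
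Corollary \ref{cor:singular} remains true if $\NMLW$ is replaced in Declaration \ref{dec:generator} by $\NMLW^-$, together with $\HPC$ in $V$ and in $L(\Gamma)$.
\end{proposition}

\begin{proof}
\begin{steps}
\item Call a premouse \emph{untidy} iff it has a last extender whose critical point is a limit of Woodin cardinals and is not its only generator.
Otherwise call it \emph{tidy}.
If $P$ is $1$-sound with last extender $E$, then the Jensen completion of the normal measure of $E$ is on the $P$-sequence.
This is the weak ms-ISC, see \cite[Section 2.2]{StTr}.
So by $\NMLW^-$, the premouse of a pair is tidy if it is $1$-sound.

Choose $(K,\Psi)$ least among the tidy strongly stable pairs outside $\Gamma$.
Lemma \ref{lem:full} holds for tidy small pairs, since proper initial segments and the premice $P^*$ are $1$-sound.
Note also that no Woodin cardinal is the critical point of an extender.
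Otherwise it would be a Woodin limit of Woodin cardinals, and there would be a measurable limit of Woodin cardinals below it.

\item Let $\U_0$ be the tree from Step \ref{st:compare} of Proposition \ref{prop:hull}.
If the last model $Q_n$ of $\U_n$ has an extender overlapping $d$, let $G_n$ be the first one, and let $\U_{n+1}$ be the normal extension of $\U_n$ by $G_n$.
Its last pair still extends $(M,\Sigma)$.
As in Step \ref{st:clean} there, $d$ is Woodin in $Q_n\|\lh(G_n)$ and $\kappa_n:=\crit(G_n)$ is a limit of Woodin cardinals.
Since $\kappa_n$ is not Woodin, $\kappa_n<d<\lambda(G_n)$.
So every $G_n$ is applied to a model of $\U_0$.
The process stops, because otherwise we would have a tree by $\Psi$ without a cofinal branch.

\item We show by induction that each $\U_{n+1}$ satisfies $(*)$.
The generators of the branch below the model to which $G_n$ is applied are less than $\kappa_n$.
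So it suffices to find $\nu<d$ such that the ordinals $i_{G_n}(g)(a)<d$, for $a\in[\nu]^{<\omega}$, are cofinal in $d$.
If $Q_n|\lh(G_n)$ is $1$-sound, it is tidy and $\nu=\kappa_n+1$ works.

Otherwise $G_n$ is the last extender of $Q_n$ and $k(Q_n)=0$.
Then $\U_n$ satisfies $(*)$.
For $n>0$ this is the induction hypothesis.
For $n=0$, Steps \ref{st:star} and \ref{st:cont} apply, since the preimages of $d$ are Woodin and so are not critical points.
Let $i:C\to Q_n$ be the map in $(*)$.
The premouse $C$ is $K$ or is sound, so it is tidy and its last extender has one generator.
Hence every $i(f)$ has the form $i_{G_n}(g)(\kappa_n)$, and $(*)$ supplies the required $\nu>\kappa_n$.

\item Let $\U$ be the final tree and $Q$ its last model.
Now $d$ is a clean cutpoint of $Q$, it is regular over $Q$, and $(*)$ holds; if $\U=\U_0$, the last point is proved as before.
To repeat Steps \ref{st:nodrop} and \ref{st:end}, we only need that $Q$ is tidy.
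This is clear if $k(Q)>0$.

Suppose that $k(Q)=0$ and that $Q$ has a last extender $G$ whose critical point $\kappa$ is a limit of Woodin cardinals.
Then $\kappa>d$ and $\kappa\in\ran(i)$.
All extenders on the main branch have critical points below $d$, so the generators of $i$ are below $\kappa$.
Thus every element of $Q$ is $i(f)(a)$ with $a\in[\kappa]^{<\omega}$.
Since $C$ is tidy, $i(f)$ has the form $i_G(g)(\kappa)$, and therefore so does $i(f)(a)$.
So $Q$ is tidy.\qedhere
\end{steps}
\end{proof}

\end{document}
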